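\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Local cones and the shatter function of semilinear set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Basit and Tran proved that the shatter function of a semilinear set system has order $t^s$ for some integer $s$. We give a short elementary proof, which also computes $s$ from finitely many explicit linear subspaces. The result is recovered over $\RR$ and in every ordered vector space.
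\end{abstract}

\section{Introduction}

Let $\cS$ be a \emph{set system} on an infinite set $V$, that is, a collection of subsets of $V$. For $A \subseteq V$, the sets $S \cap A$ with $S \in \cS$ are the \emph{traces} on $A$, and $\cS \cap A$ denotes their collection. The \emph{shatter function} of $\cS$ is the nondecreasing function
\[ \pi_\cS(t) := \max \{ |\cS \cap A| : A \subseteq V,\ |A| = t \}. \]

Call a subset of $\RR^m$ \emph{semilinear} if it is a finite Boolean combination of half-spaces. A set system $\cS = \{S_b : b \in Y\}$ on $\RR^m$, with parameter set $Y \subseteq \RR^n$, is \emph{semilinear} if $Y$ and $\{(a,b) : b \in Y,\ a \in S_b\}$ are both semilinear. We always take $m \geq 1$ and $Y \neq \emptyset$. This paper gives a new proof of the following theorem of Basit and Tran~\cite[Theorem~1.1]{BT}.

\begin{thm}\label{thm:main}
For every semilinear set system $\cS$ on $\RR^m$ with parameter set $Y \subseteq \RR^n$, there are an integer $s \in \{0, \dots, n\}$ and constants $C_1, C_2 > 0$ such that
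\[ C_1 t^s < \pi_\cS(t) < C_2 t^s \quad \text{for all } t \geq 1. \]
\end{thm}

Linearity is essential here. Using the Szemer\'edi--Trotter theorem, one obtains semialgebraic set systems whose shatter function has order $t^{4/3}$; see~\cite[Section~4]{ADHMS1}. Chernikov conjectured that fractional exponents never occur in weakly locally modular o-minimal structures (see~\cite[Conjecture~1.3]{BT}), and Theorem~\ref{thm:main} settles the case of $(\RR;+,<)$. For recent work on combinatorics in related structures, see~\cite{CS}.

The only earlier proof known to us is that of~\cite{BT}. It makes the shapes of the sets $S_b$ uniform by model-theoretic compactness, and takes them apart by induction on dimension until only points and half-lines remain. It then passes to a collection of hypergraphs, to which a result on Zarankiewicz's problem~\cite{BCSTT} is applied. We instead define $s$ at the outset and prove the two bounds directly. There is no induction on dimension and no auxiliary set system. Apart from elementary linear algebra and topology, the proof of Theorem~\ref{thm:main} uses only that projections of semilinear sets are semilinear.

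The argument also yields the more general form of the theorem~\cite[Theorem~7.5]{BT}. In an ordered vector space $R$ over an ordered division ring $D$, semilinear sets are defined by inequalities with coefficients in $D$ and constant terms in $R$.

\begin{thm}\label{thm:general}
Theorem~\ref{thm:main} remains true when $\RR$ is replaced by any nonzero ordered vector space over an ordered division ring.
\end{thm}

Basit and Tran combine this statement with known structure theorems to characterize the weakly locally modular o-minimal expansions of $(\RR;+,<)$ by their shatter functions~\cite[Theorem~1.4]{BT}. That deduction uses Theorem~\ref{thm:general} as a black box, and we do not repeat it.

Several of our ingredients come from earlier work. Partitioning the parameter set, and then working in small neighborhoods to obtain a lower bound, are ideas of~\cite{BT}. Our local cones are the local pyramids of Nef's theory of polyhedra~\cite{Nef}. Breadth was brought to the study of shatter functions by Aschenbrenner, Dolich, Haskell, Macpherson, and Starchenko~\cite[Section~2.4]{ADHMS1}, who applied it to cosets of subgroups in~\cite{ADHMS2}. Charging a region to its lowest point is a standard way of counting cells in an arrangement~\cite[Section~6.1]{Mat}, and the greedy step in our lower bound is a form of Bondy's theorem~\cite{Bondy}. The new observation is that the breadth of the stabilizers of the local cones is exactly the exponent.

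\section{Proof overview and organization}

We work in the parameter space. A point $a \in \RR^m$ has a \emph{dual set} $\{b \in Y : a \in S_b\}$, and the traces on $A$ correspond to the regions of the Venn diagram formed by the dual sets of the points of $A$. Near any point of an open parameter set, a dual set looks like one of finitely many cones. The translations preserving such a cone form a linear subspace, its \emph{stabilizer}. The exponent $s$ will be the largest number of stabilizers none of which contains the intersection of the others.

Two examples from~\cite{BT}, both with $Y = \RR^2$, illustrate this. If $S_b$ is the union of the horizontal and vertical lines through $b$, then the dual sets are also such crosses. The stabilizers are $\{0\}$, the two axes, and $\RR^2$, so $s = 2$. If $S_b$ is the upward half-line starting at $b$, then the dual sets are downward half-lines. The stabilizers are $\{0\}$, the vertical axis, and $\RR^2$. These form a chain, so $s = 1$.

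In Section~\ref{sec:cones}, we partition $Y$ so that, within each part, a cone that occurs at one point occurs at every point. Section~\ref{sec:counting} contains the two bounds. For the lower bound, we place translates of $s$ cones so as to separate the points of an $s$-dimensional grid. For the upper bound, we show that the lowest point of each region is determined by at most $s$ of the dual sets. The theorems are deduced in Section~\ref{sec:main}.

\section{Homogeneous families and local cones}\label{sec:cones}

Let $\cS = \{S_b : b \in Y\}$ be semilinear. Choose affine functions $\ell_1, \dots, \ell_k$ on $\RR^m \times \RR^n$ and a set $\Phi \subseteq \{-,0,+\}^k$ such that, for $a \in \RR^m$ and $b \in Y$,
\[ a \in S_b \iff \sigma(a,b) \in \Phi, \qquad \text{where } \sigma(a,b) := \big(\sgn \ell_1(a,b), \dots, \sgn \ell_k(a,b)\big). \]
By a \emph{family} we mean $(S_b)_{b \in Y}$ together with such a choice.

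\subsection{Homogeneous families}

\begin{defn}[Homogeneous family]
A family is \emph{homogeneous} if $Y$ is open and convex, and the set $\Sigma := \{\sigma(a,b) : a \in \RR^m\}$ is the same for all $b \in Y$.
\end{defn}

\begin{lem}\label{lem:partition}
$\cS$ is a finite union of set systems, each given by a homogeneous family with at most $n$ parameters.
\end{lem}

\begin{proof}
For each $\tau \in \{-,0,+\}^k$, the set $Y_\tau := \{b \in Y : \sigma(a,b) = \tau \text{ for some } a\}$ is a projection of a semilinear set, and so is semilinear (Fact~\ref{fact:FM}). Take finitely many affine functions on $\RR^n$ whose signs determine membership in $Y$ and in every $Y_\tau$, and partition $Y$ according to these signs. Each part is contained in or disjoint from each $Y_\tau$. Each part is also defined by equations and strict inequalities, so it is an open convex subset of an affine subspace. Identify that subspace with $\RR^{n'}$, where $n' \leq n$, by an affine bijection.
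\end{proof}

\subsection{Local cones and breadth}

From here to the end of Section~\ref{sec:counting}, the family is homogeneous. Write $\ell_i(x,y) = f_i(x) + g_i(y)$ with $f_i$ affine and $g_i$ linear. For $\tau \in \Sigma$ and $w \in \RR^n$, let $\tau \circ w$ be the sign vector obtained from $\tau$ by replacing each zero entry $\tau(i)$ with $\sgn g_i(w)$.

\begin{defn}[Local cone]
The \emph{local cone} of $\tau \in \Sigma$ and its \emph{stabilizer} are
\[ K_\tau := \{w \in \RR^n : \tau \circ w \in \Phi\} \quad\text{and}\quad T_\tau := \{v \in \RR^n : v + K_\tau = K_\tau\}. \]
\end{defn}

The set $K_\tau$ need not be convex, but it is invariant under positive scalings. Hence so is the additive group $T_\tau$, which is therefore a linear subspace.

\begin{lem}\label{lem:local}
Let $a \in \RR^m$, $b \in Y$, and $\tau = \sigma(a,b)$.
\begin{enumerate}[label=(\alph*)]
\item For all $w$ in some neighborhood of $0$, we have $a \in S_{b+w}$ if and only if $w \in K_\tau$.
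\item If $b' \in Y$ and $\sigma(a,b') = \tau$, then $b' + T_\tau = b + T_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ell_i(a,b+w) = \ell_i(a,b) + g_i(w)$, we have $\sigma(a,b+w) = \tau \circ w$ for small $w$. This gives~(a). In~(b), we have $g_i(b'-b) = 0$ whenever $\tau(i) = 0$. So adding $b'-b$ to $w$ never changes $\tau \circ w$, and thus $b'-b \in T_\tau$.
\end{proof}

\begin{defn}[Breadth]
The \emph{breadth} of the family is the largest $s \geq 0$ for which there are $\tau_1, \dots, \tau_s \in \Sigma$ and $v_1, \dots, v_s \in \RR^n$ with
\begin{equation}\label{eq:breadth}
v_h \in T_{\tau_j} \iff h \neq j.
\end{equation}
\end{defn}

Such vectors are linearly independent, since $T_{\tau_j}$ contains all of them except $v_j$. So $s \leq n$. Moreover,
\begin{equation}\label{eq:helly}
\text{any intersection of stabilizers is the intersection of at most $s$ of them,}
\end{equation}
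where the empty intersection is $\RR^n$. Indeed, in a minimal subcollection with the same intersection, no member contains the intersection of the others, and this provides vectors as in~\eqref{eq:breadth}.

\section{Counting traces}\label{sec:counting}

Throughout this section, $s$ is the breadth of the homogeneous family under consideration.

\subsection{The lower bound}

Homogeneity allows us to imitate any translate of any local cone by a dual set, at a small scale.

\begin{lem}\label{lem:translate}
Let $b \in Y$, $\tau \in \Sigma$, and $z \in \RR^n$. There are $a, u \in \RR^m$ such that, for each $w \in \RR^n$ and all sufficiently small $\eps > 0$ (depending on $w$),
\[ a + \eps u \in S_{b + \eps w} \iff w \in z + K_\tau. \]
\end{lem}

\begin{proof}
Take $\eta > 0$ with $b + \eta z \in Y$. By homogeneity, there are $a$ and $u$ with
\[ \sigma(a,b) = \tau = \sigma(a + \eta u, b + \eta z). \]
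If $\tau(i) = 0$, then $\ell_i$ vanishes at two points of the line $\eps \mapsto (a + \eps u, b + \eps z)$, and hence on all of it. So $\ell_i(a + \eps u, b + \eps w) = g_i(\eps(w - z))$. If $\tau(i) \neq 0$, then $\ell_i(a + \eps u, b + \eps w)$ has sign $\tau(i)$ for small $\eps$. Thus, for small $\eps > 0$, we have $b + \eps w \in Y$ and $\sigma(a + \eps u, b + \eps w) = \tau \circ (w - z)$.
\end{proof}

\begin{prop}\label{prop:lower}
For every integer $t \geq 0$, we have $\pi_\cS(st) \geq (t+1)^s$.
\end{prop}

\begin{proof}
Say that a set \emph{separates} two points if it contains exactly one of them. If $p - q \notin T_\tau$, then some translate of $K_\tau$ separates $p$ and $q$: there is an $x$ lying in exactly one of $K_\tau - p$ and $K_\tau - q$, and we take $K_\tau - x$.

Choose $\tau_j$ and $v_j$ as in~\eqref{eq:breadth}, and let $L_j := \{0, v_j, 2v_j, \dots, tv_j\}$. As $v_j \notin T_{\tau_j}$, any two points of $L_j$ are separated by a translate of $K_{\tau_j}$. At most $t$ translates suffice for all pairs. To see this, add translates one at a time, each separating a pair not yet separated; every step increases the number of classes into which $L_j$ is divided.

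These translates are invariant under $v_h$ for all $h \neq j$. So they separate any two points of the grid $G := L_1 + \dots + L_s$ whose $L_j$-components differ. Letting $j$ vary, we get at most $st$ translates of local cones which together separate all pairs among the $(t+1)^s$ points of $G$.

Fix $b \in Y$ and apply Lemma~\ref{lem:translate} to each of these translates, with one $\eps$ that is small enough for all of them and all $w \in G$. We obtain a set of at most $st$ points $a + \eps u$ on which the sets $S_{b + \eps w}$, for $w \in G$, have pairwise distinct traces.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For every $t \geq 1$, we have $\pi_\cS(t) \leq 3^k (3^k t + 1)^s$.
\end{prop}

\begin{proof}
Fix $A \subseteq \RR^m$ with $|A| = t$. For each trace $E \in \cS \cap A$, let $P_E := \{b \in Y : S_b \cap A = E\}$. Pick one point from each $P_E$, and let $Q \subseteq Y$ be the convex hull of these finitely many points. Let $b_E$ be the lexicographically least point of the nonempty compact set $\overline{P_E} \cap Q$. We count the traces by counting the points $b_E$.

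Fix $E$ and put $b = b_E$. By Lemma~\ref{lem:local}(a), there is an open neighborhood $N$ of $0$ with $b + N \subseteq Y$ such that
\begin{equation}\label{eq:local}
S_{b+w} \cap A = \{a \in A : w \in K_{\sigma(a,b)}\} \quad \text{for all } w \in N.
\end{equation}
The right-hand side depends only on the signs of $g_1(w), \dots, g_k(w)$. Hence $b + N$ meets at most $3^k$ of the sets $P_{E'}$. It meets $P_{E'}$ whenever $b_{E'} = b$, so at most $3^k$ traces give the same point $b$.

\medskip
\noindent\textbf{Claim.} Let $T := \bigcap_{a \in A} T_{\sigma(a,b)}$. Then $b$ is the lexicographically least point of $(b + T) \cap Q$.
\medskip

Let $C$ be the set of all $w \in \RR^n$ for which the right-hand side of~\eqref{eq:local} equals $E$. Then $C$, and therefore $\overline{C}$, is invariant under translation by $T$. On the open set $N$, the set $C$ agrees with $P_E - b$, so their closures agree there too. Since $b \in \overline{P_E}$, we get $0 \in \overline{C}$, hence $T \subseteq \overline{C}$, and hence $b + (T \cap N) \subseteq \overline{P_E}$. Now suppose that $b + v \in Q$ precedes $b$, where $v \in T$. For small $\eps > 0$, the point $b + \eps v$ also precedes $b$, and it lies in both $Q$ and $\overline{P_E}$. This contradicts the choice of $b$ and proves the claim.

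It remains to count the possibilities for $b + T$. By Lemma~\ref{lem:local}(b), the affine subspace $y + T_{\sigma(a,y)}$ depends only on $a$ and $\sigma(a,y)$. So there are at most $3^k t$ such subspaces with $a \in A$ and $y \in Y$. By~\eqref{eq:helly}, $b + T$ is an intersection of at most $s$ of them, which leaves at most $(3^k t + 1)^s$ possibilities. By the claim, each possibility determines $b$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:partition}, we have $\cS = \cS_1 \cup \dots \cup \cS_r$, where $\cS_j$ is given by a homogeneous family of some breadth $s_j \leq n$. Proposition~\ref{prop:upper} gives $\pi_{\cS_j}(t) = O(t^{s_j})$. If $s_j \geq 1$, then Proposition~\ref{prop:lower} gives
\[ \pi_{\cS_j}(t) \geq (\lfloor t/s_j \rfloor + 1)^{s_j} \geq (t/s_j)^{s_j} \quad \text{for all } t \geq 1, \]
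while for $s_j = 0$ we use $\pi_{\cS_j}(t) \geq 1$. Since $\max_j \pi_{\cS_j} \leq \pi_\cS \leq \sum_j \pi_{\cS_j}$, the theorem holds with $s = \max_j s_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R$ be a nonzero ordered vector space over $D$, and suppose first that $R = D$. Give $D^n$ the product of the order topologies. Write the coefficients of affine functions on the left, and let scalars act on vectors on the right, so that $\eps w$ above now means $(w_1 \eps, \dots, w_n \eps)$. Then the $g_i$ are linear, and the proof of Theorem~\ref{thm:main} applies as written, except for its one use of compactness: the existence of a lexicographically least point of $\overline{P_E} \cap Q$.

To supply this, call the solution set of finitely many weak linear inequalities a \emph{polyhedron}. The bounded set $Q$ is a projection of a polyhedron, so it is one by Fact~\ref{fact:FM}. The set $P_E$ is a finite union of nonempty sets defined by equations and strict inequalities, and the closure of each is obtained by weakening the inequalities. So $\overline{P_E} \cap Q$ is a finite union of bounded polyhedra. By Fact~\ref{fact:FM}, a nonempty bounded polyhedron projects onto a closed bounded interval in the first coordinate. Minimizing that coordinate, then the second, and so on, gives its least point. The least of these finitely many points is $b_E$.

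Now let $R$ be arbitrary. By Facts~\ref{fact:complete} and~\ref{fact:frayne}, $R$ embeds elementarily, as an ordered $D$-vector space, into an ultrapower $D^*$ of $D$. This ultrapower is an ordered division ring, on which $D \subseteq D^*$ acts by left multiplication. Hence the formulas defining $\cS$ define a semilinear set system $\cS^*$ over $D^*$ with the same number of parameters. For fixed $t$ and $M$, the assertion $\pi_\cS(t) \geq M$ is a first-order property of the constants in these formulas. So $\pi_\cS = \pi_{\cS^*}$, and the first case applies.
\end{proof}

\appendix

\section{Standard facts}

Theorem~\ref{thm:main} uses only the first fact below, with $R = D = \RR$.

\begin{fact}[Fourier--Motzkin elimination]\label{fact:FM}
In a nonzero ordered vector space $R$ over an ordered division ring $D$, a coordinate projection of the solution set of a finite system of strict and weak linear inequalities is the solution set of another such system. If the first system has only weak inequalities, so does the second. In particular, projections of semilinear sets are semilinear.
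\end{fact}

To eliminate a variable, one solves for it in each inequality where it appears, and compares every resulting lower bound with every resulting upper bound. This procedure does not depend on $R$, which gives the next fact.

\begin{fact}[{\cite[Chapter~1, Section~7]{vdD}}]\label{fact:complete}
For a fixed ordered division ring $D$, the theory of nonzero ordered vector spaces over $D$, in the language $\{<, 0, +, (\lambda\,\cdot)_{\lambda \in D}\}$, has quantifier elimination and is complete.
\end{fact}

\begin{fact}[Frayne's lemma; {\cite[Section~4.3]{CK}}]\label{fact:frayne}
If two structures are elementarily equivalent, then each embeds elementarily into an ultrapower of the other.
\end{fact}

\end{document}
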